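# Revivals of Information in a Chaotic Channel: Optimal Communication at Arbitrary Time Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the channel in which the initial state of the logistic map is set to one of $r$ bins and read, at the same resolution, $t$ iterations later. We prove that an explicit amplification parameter, depending only on $t$, transmits all but a bounded number of the $\log_2 r$ input bits, uniformly in $t$ and $r$. The mechanism is a periodic collapse and revival of the mutual information just below a saddle-node bifurcation, and we determine its profile up to an additive constant. No other part of the bifurcation diagram performs as well: as $t$ and $r$ grow, the optimal parameters accumulate only at saddle-node points, and only from the intermittent side.

## I. Introduction

A message written into the state of a nonlinear system can be lost in two ways. Contraction pushes the differences between messages below the resolution of the reader, while stretching and folding scramble them. Can a parameter be chosen so that neither does much harm, however long the reader waits?

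Metzler, Bar-Yam and Kardar [1] studied communication through the logistic map $f_a(x)=ax(1-x)$, building on Shaw's picture of chaos as a flow of information [2]. From short-time calculations, numerics and heuristic arguments, they concluded that $a\approx4$ is best for very short lags and that the bifurcation points are best for intermediate lags. At long lags they found that only the branch of a cycle is remembered. Ball, Diakonova and MacKay [3] later showed that the phase of chaotic bands also persists. Rupprecht and Vural [4] found numerically that long-time postdiction is best at the onset of chaos. These studies scan $a$ numerically, or fix it before letting $t$ grow.

We solve the optimization over $a$, up to an additive constant, for all lags and resolutions. We will show that at

$$
a_t=1+\sqrt8-\frac{9\pi^2}{49\sqrt2\,t^2} \tag{1}
$$

the mutual information is at least $\log_2 r-K$, with an absolute constant $K$. A fixed fraction of all output bins can also be reached with certainty. In contrast, the loss at any fixed parameter diverges as $t,r\to\infty$. This includes every bifurcation point and the onset of chaos. We also prove that bounded loss is possible near saddle-node parameters and nowhere else, even if the sender optimizes the input distribution.

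The underlying dynamics is type-I intermittency [5,6]. It is well known that a slow passage through the remnant of a saddle-node is described by a transition map that stays nondegenerate as the passage time diverges [7–9]. It is also known that the passage time shows up as equally spaced spectral lines [10]. These results concern single passages or time averages. We need to control the whole ensemble at one given time, including trajectories that are reinjected many times, because a fraction $\eta$ of them could cost $\eta\log_2 r$ bits.

Section II bounds the information in terms of the geometry of a map. In Sec. III we apply these bounds near a saddle-node and obtain the revival profile. Section IV derives Eq. (1) and the converse. Section V summarizes the results and their limits.

## II. Information-theory perspective

Divide $[0,1]$ into $r$ equal bins and draw $x$ uniformly. Let $X$ be the bin of $x$ and $Y$ the bin of $f_a^t(x)$, where $0\le a\le4$. We write $H$ for Shannon entropy, $|E|$ for Lebesgue measure, $\log$ for $\log_2$, and $\log^+=\max(\log,0)$. The mutual information $I$ and the loss $L$ are

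$$
I(a,t,r)=\log r-L(a,t,r),\qquad L(a,t,r)=H(X|Y).
$$

The capacity $\mathrm{Cap}(a,t,r)$ is the largest mutual information over all distributions of $X$, with $x$ uniform inside its bin. Following [1], $N(a,t,r)$ is the number of output bins that contain the entire image of some input bin. Both $I$ and $\log N$ are at most $\mathrm{Cap}$, and $\mathrm{Cap}\le\log r$.

### A. Conditional information: Folding and contraction

The following bound separates the two sources of loss and does not depend on $r$.

**Lemma 1.** *Let $F=f_a^t$ with $a>0$. Partition $[0,1]$, up to a null set, into countably many intervals on which $F$ is monotone, and let $W$ be the one containing $x$. Then*

$$
H(X|Y)\le H(W)+\mathbb E\log\bigl(2+1/|F'(x)|\bigr). \tag{2}
$$

*Proof.* We have $H(X|Y)\le H(W)+H(X|Y,W)$. Given $W$ and the output bin $B$, the point $x$ lies in the interval $J=W\cap F^{-1}(B)$, which meets at most $2+r|J|$ bins. Hence $H(X|Y,W)\le\sum_J|J|\log(2+r|J|)$.

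Let $\rho$ be the absolute derivative of the inverse of $F|_W$, set to zero outside $F(W)$. Then $r|J|$ is the average of $\rho$ over $B$. Since $\rho\log(2+\rho)$ is convex in $\rho$,

$$
|J|\log(2+r|J|)\le\int_B\rho\log(2+\rho)\,dy=\int_J\log(2+1/|F'|)\,dx .
$$

Summing over $J$ gives Eq. (2). ∎

### B. Total information

Suppose that a discrete variable $\Omega$ confines the output to an interval of length $\ell(\Omega)$. Counting bins gives

$$
I\le H(Y)\le H(\Omega)+\mathbb E\log\bigl(2+r\,\ell(\Omega)\bigr). \tag{3}
$$

We also use Gibbs' inequality. If $W$ is the member of a partition of $[0,1]$ containing a random point, then for any distribution of that point

$$
H(W)\le\mathbb E\log(1/|W|). \tag{4}
$$

### C. Channels of nearly full capacity

**Lemma 2.** *Suppose $\mathrm{Cap}\ge\log r-K$ with $K\ge1$. Then each output bin can be assigned a list of at most $\ell=4^K$ input bins such that, for uniform $x$, the list of $Y$ contains $X$ with probability at least $\alpha=4^{-K-1}$.*

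*Proof.* For the optimal input, $H(X)\ge\log r-K$ and $H(X|Y)\le K$. List the bins whose posterior probability is at least $1/\ell$. By Markov's inequality, the set $G\subset[0,1]$ on which the list is correct has probability at least $1/2$ under this input. The relative entropy of this input with respect to Lebesgue measure is $\log r-H(X)\le K$. Coarse-graining to $G$ and its complement gives $K\ge\frac12\log(1/|G|)-1$. ∎

## III. Application to the logistic map

### A. Basics of the logistic map

We call $a_*$ a *saddle-node parameter* if $f_{a_*}$ has a point $q\in(0,1)$ of minimal period $p$ with $(f^p)'(q)=1$ and $(f^p)''(q)\ne0$. We use four known facts.

**(F1)** The iterates of $f_a$ have negative Schwarzian derivative [11]. There is at most one non-repelling cycle, and its immediate basin contains the critical point. The function $|(f^n)'|$ has no positive local minimum. If a monotone branch of $f^n$ extends diffeomorphically so that its image gains a definite margin on both sides, then its distortion is bounded independently of $n$ (Koebe principle).

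**(F2)** If every cycle that avoids a neighborhood of the critical point is repelling, then the derivative grows uniformly exponentially along orbit segments that avoid this neighborhood (Mañé's theorem [11]).

**(F3)** Saddle-nodes unfold generically, and the cycle exists for $a\ge a_*$ (Douady and Hubbard; see [12]). In other words,

$$
\gamma=-\tfrac12\,\partial_af_a^p(q)\;\partial_x^2f_a^p(q)\Big|_{a=a_*}>0 .
$$

**(F4)** Every $f_a$ is of one of three types [11,13–16].

1. A non-repelling cycle attracts almost every point.
2. The map is infinitely renormalizable. Its nested cycles of periodic intervals shrink to a Cantor set of measure zero, which contains the critical point and is the limit set of almost every point.
3. Almost every orbit enters an interval $U$ with $f^m(U)=U$, and $f^m|_U$ is exact. This means that its tail $\sigma$-algebra is trivial for Lebesgue measure.

The third case combines the absence of wild attractors [14] with the exactness theorem of [15,16].

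Fix a saddle-node parameter $a_*$. For $a<a_*$, the natural time scale is

$$
P(a)=\frac{p\pi}{\sqrt{\gamma\,(a_*-a)}} . \tag{5}
$$

### B. The laminar passage

First take $a=a_*$, and put $g=f^p$. Label the cycle so that $q$ is an endpoint of the component of the immediate basin containing $1/2$. Use the coordinate $u=\pm(x-\frac12)$, with the sign that makes $q>0$. Since $g$ is even in $u$, this component is $(-q,q)$.

Under $g$, all points of $[-q,q]$ converge to $q$. For $0<i<p$, those of $f^i([-q,q])$ converge to $f^i(q)\ne q$. We can therefore choose $w>q$ so close to $q$ that $[-w,w]$ is disjoint from its images under $f^i$, $0<i<p$, and that

$$
v(u)=g(u)-u
$$

is positive on $[0,w]$ except at $q$. Then $g$ increases on $[0,w]$, and $|(f^i)'(u)|$ is comparable to $|u|$ on $[-w,w]$ for $0<i\le p$.

Choose $w_1>q$ with $g(w_1)<w$. We claim that $U_1=(q,w_1)$ contains a repelling periodic point. Suppose first that no iterate of $U_1$ contains $u=0$. Then $g^n(w_1)$ increases to a non-repelling fixed point $q'$, and $g$ has no critical point in $(q,q')$. By (F1), $g'(q')=1$. So $g'$ equals $1$ at both ends of $[q,q']$ and has mean $1$ there, which forces a positive local minimum and contradicts (F1).

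Hence $0\in f^n(U_1)$ for a least $n$, which cannot be a multiple of $p$. The endpoint $f^n(q)$ lies outside $[-w,w]$, so $f^n(U_1)$ contains $[0,w]$ or $[-w,0]$. Thus $f^{n+p}$ maps a compact subinterval of $U_1$ over $[q,w]$. This gives a periodic point, which is repelling by (F1).

The cycle of this point avoids $[-q,q]$ and persists for nearby $a$. Let $z=z(a)\in(q,w_1)$ be the least value of $|u|$ on it, and put $V=(-z,z)$. Let $\Gamma$ consist of the cycle, the points $\pm z$, and the endpoints of the unit interval. This finite set is forward invariant and disjoint from $V$.

For the rest of Sec. III, $a<a_*$ is close to $a_*$, so that $v>0$ on $[0,w]$ by (F3). Constants $C$, and those implied by $O$, $\lesssim$ and $\asymp$, depend only on $a_*$. For $u\in V$, define

$$
\kappa(u)=\min\{j:g^j(u)\notin V\},\qquad T=\kappa(0),\qquad d(n)=1+\operatorname{dist}(n,pT\,\mathbb Z).
$$

The exit time $\kappa$ is nonincreasing in $|u|$, and $d(m\pm n)\le d(m)\,d(n)$.

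The next estimates are versions of classical ones; part (b) is Yoccoz's lemma [17]. We include the proof because we need a bounded error in (c).

**Lemma 3.**

*(a) $(g^j)'(u)\asymp v(g^ju)/v(u)$ for $g(0)\le u<z$ and $0\le j\le\kappa(u)$.*

*(b) $v(u)\asymp d(p\kappa(u))^{-2}$ for $0\le u<z$.*

*(c) $pT=P(a)+O(1)$.*

*Proof.* By the mean value theorem, $v(gu)=g'(\xi)v(u)$ for some $\xi\in[u,gu]$. Since $\ln g'$ is Lipschitz on $[g(0),w]$,

$$
g'(u)=e^{O(v(u))}\,v(gu)/v(u).
$$

The sum of $v$ along an orbit is its total displacement, which is at most $w$. This proves (a).

Let $q_a$ be the minimum point of $v$, and put $y=u-q_a$. Then

$$
v=\varepsilon+by^2+b_3y^3+O(y^4),\qquad \varepsilon b=\gamma(a_*-a)+O\bigl((a_*-a)^2\bigr).
$$

Fix a small $h$ such that $v\asymp\varepsilon+y^2$ and $|v'|\le\frac12$ for $|y|\le2h$. Outside the gate $|y|\le h$ we have $v\asymp1$, so a passage spends only $O(1)$ steps there. Inside the gate, Taylor's formula and $v'^2\lesssim v$ give

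$$
\int_u^{gu}\frac{du'}{v(u')}=1-\tfrac12v'(u)+O(v(u)),\qquad \ln\frac{v(gu)}{v(u)}=v'(u)+O(v(u)). \tag{6}
$$

Add half of the second equation to the first, and sum across the gate. The logarithms telescope to $O(1)$ and the errors sum to $O(1)$. Hence $T=\int_{-h}^h dy/v+O(1)$. Moreover,

$$
\frac1v=\frac1{\varepsilon+by^2}-\frac{b_3y^3}{(\varepsilon+by^2)^2}+O(1),
$$

and the middle term is odd. So $T=\pi/\sqrt{\varepsilon b}+O(1)$, which proves (c).

The integral in Eq. (6) lies between $2/3$ and $2$. For $0\le y\le h$ it follows that

$$
1+\kappa(u)\asymp1+\int_y^h\frac{dy'}{\varepsilon+y'^2}\asymp v(u)^{-1/2},\qquad T-\kappa(u)\gtrsim\varepsilon^{-1/2}\gtrsim v(u)^{-1/2}.
$$

For $-h\le y\le0$, the same holds with $\kappa$ and $T-\kappa$ exchanged. Outside the gate, both sides of (b) are of order one. ∎

### C. Chaotic bursts

An *entry interval* $R$ is a maximal open interval whose points first reach $V$ at the same time $e(R)$. We include $V$ itself, with $e(V)=0$.

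**Lemma 4.** *Along orbit segments that avoid $V$, we have $|(f^n)'|\gtrsim1$. The entry intervals cover almost all of $[0,1]$. Each lies inside or outside $[z,g(z)]$ and is mapped diffeomorphically onto $V$ by $f^{e(R)}$. For some $\sigma\in(0,\frac14]$ depending only on $a_*$,*

$$
(1+e(R))\,|R|\lesssim1,\qquad \sum_R|R|^{1-\sigma}(1+e(R))^\sigma\lesssim1. \tag{7}
$$

*Proof.* Apply (F2) at $a_*$ to an interval slightly smaller than $V$ that still contains $[-q,q]$. Expansion by a fixed iterate persists under perturbation. So for all nearby $a$ we have uniform exponential expansion along segments that avoid $V$, and hence bounded distortion along them.

The components of the complement of $\Gamma$ have lengths bounded below, and $V$ is one of them. Each of the others is mapped monotonically over a union of components. Since $z,g(z)\in\Gamma$, this gives the stated position and images of the entry intervals.

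By expansion, every component covers $V$ within a bounded number of steps. The points that avoid $V$ up to time $n$ form intervals that $f^n$ maps onto components with bounded distortion. A fixed fraction of each such interval therefore enters $V$ within a bounded number of further steps.

It follows that the entry intervals with $e(R)=n$ have total length at most $C\theta^n$, with $\theta<1$. There are at most $2^n$ of them. By Hölder's inequality, their contribution to the sum in Eq. (7) is at most $(1+n)^\sigma2^{n\sigma}(C\theta^n)^{1-\sigma}$. This is summable for small $\sigma$. ∎

### D. Times up to one passage

We now show that, apart from a fluctuation with a power-law tail, the whole ensemble is compressed by the same factor $d(t)^{-2}$. Put $t_0=p(T-2)$.

**Proposition 5.** *There is $s>0$, depending only on $a_*$, with the following property. For $0\le t\le t_0$, there are a partition into intervals of monotonicity of $f^t$ and a function $\Lambda\ge1$ with $|\{\Lambda>\lambda\}|\lesssim\lambda^{-s}$ such that, for almost every $x$,*

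$$
|W|\ge\frac1{\Lambda(x)},\qquad |(f^t)'(x)|\ge\frac1{\Lambda(x)\,d(t)^2},\qquad |f^t(W)|\le\frac{\Lambda(x)}{d(t)^2}. \tag{8}
$$

*Here $W$ is the member of the partition containing $x$.*

*Proof.* We use the standard device of inducing through a cascade of central returns [14], stopped at time $t$.

*Step 1: One passage and one burst.* Let $A_k=\{u\in(0,z):\kappa(u)=k\}$. If $u\in A_k$, then every point of $A_k$ to the right of $u$ lies below $g(u)$. So Lemma 3(b) gives $|A_k|\lesssim d(pk)^{-2}$.

For $k\le T-2$, the map $g^k$ sends each of $\pm A_k$ diffeomorphically onto $[z,g(z))$. By Lemma 3, $|(g^k)'|\asymp d(pk)^2$ there. Pull back the entry intervals $R\subset[z,g(z)]$ by these maps. Each resulting interval $Q$ is mapped diffeomorphically onto $V$ in time $\tau(Q)=pk+e(R)$, and

$$
|Q|\lesssim|R|\,d(pk)^{-2}. \tag{9}
$$

Up to a null set, the rest of $V$ is $Z=\{\kappa\ge T-1\}$. It contains $[-g(0),g(0)]$, so $|Z|\gtrsim1$. We include the two halves of $Z$ among the intervals $Q$ and assign them the time $\tau=pT$. Since $d(\tau(Q))\le d(pk)(1+e(R))$ and $\sigma\le\frac14$, Eqs. (7) and (9) give

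$$
\sum_Q|Q|^{1-\sigma}d(\tau(Q))^\sigma\lesssim1+\sum_{k=1}^{T}d(pk)^{-2+3\sigma}\lesssim1. \tag{10}
$$

*Step 2: Repeated reinjection.* We define cells $J$, each carrying a time $n(J)$. The cells of generation zero are the entry intervals, with $n=e(R)$. A cell is *active* if $n(J)\le t$ and *final* otherwise.

An active cell is mapped diffeomorphically onto $V$ by $f^{n(J)}$. Its children are the preimages in $J$ of the intervals $Q$, with times $n(J)+\tau(Q)$. Children coming from $Z$ are always final. Times increase in each generation, so the final cells partition $[0,1]$ up to a null set. The map $f^t$ is monotone on each of them, and they form the required partition.

For $n\le t_0$, every critical value of $f^n$ lies in $V$ or outside $[-w,w]$. The branch $f^{n(J)}:J\to V$ of an active cell therefore extends diffeomorphically over $(-w,w)$. By the Koebe principle its distortion is uniformly bounded, so $|(f^{n(J)})'|\asymp1/|J|$. The child coming from $Q$ thus has length comparable to $|J||Q|$. In particular, at least a fixed fraction $\eta>0$ of every active cell is final in the next generation.

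Define

$$
S_m(s)=\sum_{J\text{ of generation }m}|J|\left(\frac{d(n(J))}{|J|}\right)^s .
$$

We have just shown that $S_m(0)\le(1-\eta)^{m-1}$. Equations (7) and (10) give $S_m(\sigma)\le C^{m+1}$. By Hölder's inequality,

$$
S_m(s)\le S_m(0)^{1-s/\sigma}S_m(\sigma)^{s/\sigma},
$$

which decays geometrically in $m$ if $s$ is small. Fixing such an $s$, we obtain

$$
\sum_{\text{all cells}}|J|\left(\frac{d(n(J))}{|J|}\right)^s\lesssim1. \tag{11}
$$

*Step 3: The state at time $t$.* If the final cell $W$ of $x$ has generation zero, put $M=1/|W|$. Otherwise let $n$ be the time of its parent, let $u$ be the coordinate of $f^n(x)$, and put

$$
M=\frac{d(n)}{|W|\,|u|}.
$$

By Eq. (11), both $d(n)$ and $1/|W|$ exceed $\lambda$ only on a set of measure $O(\lambda^{-s})$. Bounded distortion, summed over the active cells, shows that $|u|<1/\lambda$ only on a set of measure $O(1/\lambda)$. Hence $M$ has a power-law tail. We verify Eq. (8) with $\Lambda=CM^2$, decreasing $s$ accordingly. The first inequality is immediate.

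If $W$ has generation zero, the orbit avoids $V$ up to time $t$. By Lemma 4, $|(f^t)'|\gtrsim1$ and $d(t)\le1+e(W)\lesssim M$, which suffices.

Otherwise $W$ comes from some $Q$. Put $k=\kappa(u)$. Equations (7) and (9) give

$$
d(pk)^2(1+e(R))\lesssim1/|Q|\lesssim1/|W| . \tag{12}
$$

For the halves of $Z$, this holds with $e(R)$ read as zero. There are two cases.

*The orbit is in a burst, $t-n\ge pk$.* The first $n$ steps, the passage and the unfinished burst each have derivative $\gtrsim1$. Also $d(t)\le d(n)\,d(pk)(1+e(R))\lesssim M$. Equation (8) follows.

*The orbit is still in the passage, $t-n<pk$.* Write $t-n=pj+i$ with $0\le i<p$, and put $d_1=d(p(k-j))$. Only the first step from $u$ can come close to the critical point. Lemma 3 therefore gives

$$
|(f^t)'(x)|\gtrsim|u|\,v(|g^ju|)\asymp|u|\,d_1^{-2}.
$$

Up to reflection, $g^j(Q)$ lies in $A_{k-j}$ and at most one neighboring interval. Hence $|f^t(W)|\lesssim d_1^{-2}$.

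Finally, $p(k-j)=pk+n+i-t$. By Eq. (12), both $d_1/d(t)$ and $d(t)/d_1$ are at most

$$
p\,d(n)\,d(pk)\lesssim d(n)\,|W|^{-1/2}.
$$

Substituting this into the two preceding bounds gives Eq. (8). ∎

### E. Collapse and revival

**Theorem 1.** *Let $a_*$ be a saddle-node parameter and $\nu\ge1$. There are $\delta,C_\nu>0$ such that, for all $a\in(a_*-\delta,a_*)$, all integers $0\le t\le\nu P(a)$ and all $r\ge1$,*

$$
\left|\,I(a,t,r)-\log^+\frac{r}{\bigl(1+\operatorname{dist}(t,P(a)\mathbb Z)\bigr)^2}\,\right|\le C_\nu . \tag{13}
$$

*Proof.* Constants may now depend on $\nu$. Write $t=mt_0+t'$ with $0\le t'<t_0$. Then $m\le2\nu$, and Lemma 3(c) gives $d(t')\asymp1+\operatorname{dist}(t,P\mathbb Z)$.

First apply Proposition 5 at time $t_0$, where $d(t_0)\le1+2p$. The set $\{\Lambda\le\lambda\}$ meets at most $\lambda$ cells, and the derivative on it is $\gtrsim1/\lambda$. So for any measurable $E$,

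$$
|f^{-t_0}(E)|\lesssim\lambda^{-s}+\lambda^2|E|.
$$

Optimizing $\lambda$ gives $|f^{-t_0}(E)|\lesssim|E|^\beta$ with $\beta=s/(s+2)$. Hence the points $x_l=f^{lt_0}(x)$, $0\le l\le m$, satisfy

$$
\operatorname{Prob}(x_l\in E)\lesssim|E|^{\beta^l}. \tag{14}
$$

Let $W_l$ and $\Lambda_l$ be the cell and the value of $\Lambda$ at $x_l$. Here we use Proposition 5 at time $t_0$ for $l<m$, and at time $t'$ for $l=m$. By Eq. (14), each $\Lambda_l$ has a power-law tail. With Eq. (4), this gives

$$
H(W_l)\le\mathbb E\log\Lambda_l\lesssim1.
$$

The sequence $(W_0,\dots,W_m)$ specifies an interval of monotonicity of $f^t$. Lemma 1 and the chain rule yield

$$
L\le\sum_lH(W_l)+\mathbb E\log\Bigl(2+C\,d(t')^2\prod_l\Lambda_l\Bigr)\le2\log d(t')+O(1).
$$

Together with $I\ge0$, this is the lower bound on $I$. For the upper bound, apply Eq. (3) with $\Omega=W_m$:

$$
I\le H(W_m)+\mathbb E\log\bigl(2+r\Lambda_m/d(t')^2\bigr)\le\log^+\bigl(r/d(t')^2\bigr)+O(1).\qquad∎
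$$

For $r\le P^2$, only $O(1)$ bits can be read at $t\approx P/2$, yet all but $O(1)$ bits are back at $t\approx P$. In between, the message is stored below the resolution of the reader. The theorem covers every parameter in $(a_*-\delta,a_*)$, whether its eventual behavior is periodic or chaotic. Both kinds occur there [9].

Letting $a\uparrow a_*$ at fixed $t$ and $r$ gives $I(a_*,t,r)=\log^+[r/(1+t)^2]+O(1)$. At fine resolution, the bifurcation point itself is therefore worse by about $2\log t$ bits than a suitable parameter just below it.

## IV. Communication through a logistic map channel

We now return to the two communication problems posed in [1].

**Theorem 2.** *There is an absolute constant $K$ such that, with $a_t$ given by Eq. (1), for all $t\ge1$ and $r\ge1$,*

$$
I(a_t,t,r)\ge\log r-K,\qquad N(a_t,t,r)\ge r/K-1 .
$$

Both bounds are optimal up to the constant, since $I\le\log r$ and $N\le r$. We prove them in the next two subsections.

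### A. Reconstructing the initial state

The multipliers of the two cycles of period three are known explicitly [18]. In the logistic parametrization they are

$$
8-a(a-2)\pm a(a-2)\sqrt{(a-1)^2-8}.
$$

Near a saddle-node, the multipliers are $1\pm2\sqrt{\gamma(a-a_*)}+O(a-a_*)$. Comparing the two expressions at $a_*=1+\sqrt8$ gives $\gamma=49\sqrt2$. Equation (1) is thus the solution of $P(a_t)=t$ with $p=3$, and Theorem 1 bounds the loss for all large $t$.

For each of the finitely many remaining lags, apply Lemma 1 to the maximal intervals of monotonicity. The right side of Eq. (2) is finite and independent of $r$. This proves the first bound.

Theorem 1 also gives the tolerances for large $t$. Since $P'(a_t)\asymp t^3$, the loss stays bounded on a parameter window of width of order $t^{-3}$. If the lag is random, independent of $x$, and known only to within $\pm\Delta$ of $t$, where $\Delta\le t$, then the loss is at most $3\log(1+\Delta)+O(1)$. This follows by conditioning on the lag, which costs at most $\log(2\Delta+1)$ bits.

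### B. Determining the final state with certainty

Let $a=a_t$ with $t$ large, and put $j=\min(T-2,\lfloor t/p\rfloor)$. By Lemma 3(c), both $T-j$ and $t-pj$ are bounded. For $|u|\le g(0)$ we have $\kappa(u)\ge T-1$, so Lemma 3(a,b) gives $|(g^j)'(u)|\asymp|u|$.

We can therefore fix $h>0$, independent of $t$, such that $|(f^t)'|\le\frac14$ on $[-2h,2h]$. The interval $g^j([0,h])$ has length $\gtrsim h^2$. Each of the remaining $t-pj$ steps maps an interval of length $\ell$ onto one of length at least $a\ell^2/4$. Hence $|f^t([0,h])|\gtrsim1$.

Suppose that $r\ge1/h$ and that the center of an output bin equals $f^t(u)$ for some $u\in[0,h]$. The input bin containing $u$ is mapped to within $1/(4r)$ of that center, so this output is reached with certainty. Thus $N\ge r\,|f^t([0,h])|-1$.

For $r<1/h$, the claimed bound is trivial once $K\ge1/h$. For each of the finitely many small lags, the same argument works with its own $h$, because $(f^t)'$ vanishes at the critical point. This completes the proof of Theorem 2. ∎

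### C. Location of the optimal parameters

By Theorem 1, every saddle-node parameter is a limit of channels with diverging lag and bounded loss. The converse holds even for the capacity.

**Theorem 3.** *Let $a^{(n)}\to a_*\in[0,4]$, $t_n\to\infty$ and $r_n\to\infty$. Suppose that $\log r_n-\mathrm{Cap}(a^{(n)},t_n,r_n)$ is bounded. Then $a_*$ is a saddle-node parameter, and $a^{(n)}<a_*$ for all large $n$.*

*Proof.* Lemma 2 provides lists of a fixed size $\ell$ that succeed with probability at least a fixed $\alpha>0$. We show that this is impossible in every other situation.

*Contraction.* Suppose that for every $\eta>0$ there is an $m$ with the following property. For all large $n$, the output of every $x$ outside a set of measure $\eta$ lies in a union of $m$ intervals of total length less than $\eta$. These intervals meet at most $\eta r_n+2m$ bins. Hence

$$
\alpha\le\eta+\ell\,(\eta+2m/r_n),
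$$

which is false for small $\eta$ and large $n$.

The property holds if, for each $\eta$, there are a closed interval $E$ and an $m$ such that at $a_*$:

- $f^m$ maps $E$ into its interior, relative to $[0,1]$;
- almost every orbit enters this interior;
- $\sum_{i<m}|f^i(E)|<\eta$.

Indeed, a compact set of measure greater than $1-\eta$ then enters the interior of $E$ within a bounded time. This entry, and the first and third conditions, persist for nearby parameters.

Suppose $f_{a_*}$ has a non-repelling cycle that is not a saddle-node. The cycle attracts a full relative neighborhood. For interior neutral cycles this follows from the negative Schwarzian derivative, and for the fixed point $0$ it is immediate. Take for $E$ a short interval around a point of the cycle, and for $m$ twice the period.

Suppose $f_{a_*}$ is infinitely renormalizable. Take a deep renormalization interval around the critical point, with period $m$. Its boundary fixed point under $f^m$ is repelling, and the critical value of $f^m$ lies in its interior. A slight symmetric shrinking therefore gives a suitable $E$, by (F4).

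Suppose $a_*$ is a saddle-node parameter and $a^{(n)}\ge a_*$ along a subsequence. In the notation of Sec. III B, the interval $[q-h,q_a]$ is invariant under $g$ for these parameters, because $v(q-h)>0\ge v(q_a)$. At $a_*$, almost every orbit enters $(q-h,q)$. The same persistence argument applies, with $h$ arbitrarily small.

*Folding.* It remains to exclude type 3 of (F4). Let $\mathcal T$ be the tail $\sigma$-algebra of $f_{a_*}$ on $[0,1]$. Consider the points whose orbit visits $U$ at times congruent to a given $i$ modulo $m$. By exactness, a set in $\mathcal T$ contains almost all or almost none of them. So $\mathcal T$ consists of at most $m$ atoms, up to null sets.

Divide $[0,1]$ into $k$ equal intervals, and let $\xi$ be the one containing $x$. The best guess of $\xi$ from $f_a^j(x)$ succeeds with probability

$$
\beta_j(a)=\int\max_i\rho_{a,i}(y)\,dy .
$$

Here $\rho_{a,i}$ is the density of the image under $f_a^j$ of Lebesgue measure on the $i$th interval. As $a\to a_*$, these densities converge at all but finitely many points, and hence in $L^1$ by Scheffé's lemma. So $\beta_j$ is continuous at $a_*$.

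For large $n$, the output $Y$ is a function of the state at time $j$, and each input bin meets at most two of the $k$ intervals. The lists therefore give at most $2\ell$ candidates for $\xi$. This shows that $\alpha\le2\ell\,\beta_j(a^{(n)})$, and in the limit $\alpha\le2\ell\,\beta_j(a_*)$.

By reverse martingale convergence,

$$
\lim_{j\to\infty}\beta_j(a_*)=\mathbb E\max_i\operatorname{Prob}(\xi=i\mid\mathcal T)\le m/k .
$$

Thus $\alpha\le2\ell m/k$ for every $k$, a contradiction. ∎

By Theorem 2, any parameter that maximizes $I$, $\mathrm{Cap}$ or $N$ satisfies $\mathrm{Cap}\ge\log r-O(1)$. As $t$ and $r$ tend to infinity, at any relative rate, *the maximizers of all three quantities therefore accumulate only at saddle-node parameters, and only from below.*

### D. Channels that cannot be retuned

If $a$ must stay fixed, the loss diverges, but it can do so arbitrarily slowly along a sequence of lags. The construction nests almost-tangencies, an idea that Hofbauer and Keller [19] used for time averages.

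**Theorem 4.** *For every fixed $a$, we have $\log r-\mathrm{Cap}(a,t,r)\to\infty$ as $t,r\to\infty$. However, for every function $\varphi(t)\to\infty$, there is an $a$ such that $\sup_rL(a,t,r)\le\varphi(t)$ for infinitely many $t$.*

*Proof.* The first statement is Theorem 3 for a constant sequence of parameters.

For the second, we check that each saddle-node parameter $a_*$ is a limit of smaller ones. Choose an entry interval in $[z,g(z)]$. It contains a preimage of the critical point that moves continuously with $a$. For every large $m$, the point $g^m(0)$ sweeps across $[z,g(z)]$ as $a\uparrow a_*$, and so meets this preimage. Hence superstable parameters accumulate at $a_*$ from below.

Each superstable parameter lies in a period-doubling cascade. The cascades are disjoint parameter intervals that begin at a saddle-node parameter (or at $a=0$) and end at an infinitely renormalizable one [11,12]. Since $a_*$ is neither interior to a cascade nor the end of one, infinitely many cascades begin just below it.

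Now take an open interval containing $a_*$. Choose a saddle-node parameter $a'<a_*$ in it, and let $t$ be the integer nearest to $P(a')$. By Theorem 1 with $\nu=2$, the quantity $\sup_rL(a,t,r)$ is bounded on a closed neighborhood of $a'$ by a constant depending only on $a_*$. If $a'$ is close enough to $a_*$, then $t$ is as large as we wish and $\varphi(t)$ exceeds this constant.

Repeat the construction inside this neighborhood, with $a'$ in place of $a_*$. Any point common to the resulting nested closed intervals has the required property. ∎

## V. Summary

For every lag and resolution, the best logistic channel transmits $\log_2r-O(1)$ bits, and Eq. (1) gives a parameter that achieves this. Long lags thus need not reduce the message to the phase of a cycle, and the bifurcation points are not asymptotically optimal. The optimal parameters lie just on the intermittent side of saddle-nodes. There almost the whole ensemble enters a gate early, is compressed together, and is expanded again by nearly the same factor on leaving. Equation (13) describes this collapse and revival over any fixed number of passages.

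We have not evaluated the additive constants, so the theorems do not rank parameters at particular moderate values of $t$ and $r$. As in [1], the dynamics is free of noise. The optimal constant, and the noise level that the revivals can tolerate, remain to be determined.
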